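\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\nt}{\sideset{}{'}\sum_{\lambda}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Rounding up the spectral Moore bound\\ for bipartite regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $b(k,\theta)$ denote the largest number of vertices in a connected bipartite $k$-regular graph with second eigenvalue at most $\theta$. For $0<\theta<2\sqrt{k-1}$, Cioab\u{a}, Koolen and Nozaki proved a bound $b(k,\theta)\leq M(k,t,c)\approx 2(k-1)^{t-2}/c$, where the integer $t$ and the real number $c\in[1,k)$ are determined by $k$ and $\theta$. We show that, except for the distance-regular graphs attaining this bound, $c$ can be replaced by $\floor{c}+1$ at the cost of a factor $1+O(1/k)$. For each $k\geq3$ and all but finitely many $c$, we improve the bound by a constant factor that does not depend on $t$. In particular, a graph with second eigenvalue at most $2\sqrt{k-1}\cos(\pi/d)$ either comes from a generalized $d$-gon or has at most $\frac12+O(1/k)$ times the number of vertices allowed by the earlier bound. The constant $\frac12$ is best possible. For graphs of order $(2/s+o(1))k^{\ell-1}$, we improve the leading term of the lower bound on the second eigenvalue whenever $s>1$ is not an integer. For $\ell=3,4$, no such improvement is possible when $s$ is an integer.
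\end{abstract}

\section{Introduction}

Let $\Gamma$ be a connected $k$-regular simple graph of order $n$, and let $\lambda_2(\Gamma)$ be the second largest eigenvalue of its adjacency matrix. By the Alon--Boppana theorem, $n$ is bounded in terms of $k$ and $\theta$ if $\lambda_2(\Gamma)\leq\theta<2\sqrt{k-1}$. We write $v(k,\theta)$ for the largest possible order, and $b(k,\theta)$ for the largest possible order when $\Gamma$ is also bipartite. Cioab\u{a}, Koolen, Nozaki and Vermette \cite{CKNV16} bounded $v(k,\theta)$ using the linear programming method of Nozaki \cite{N}. The bipartite case was treated by Cioab\u{a}, Koolen and Nozaki \cite{CKN}, who extended results of Teranishi and Yasuno \cite{TY00} and of H\o holdt and Justesen \cite{HJ14}. Let $\bB(k,t,c)$ be the tridiagonal matrix of size $t$ with zero diagonal, subdiagonal $(1,\ldots,1,c,k)$ and superdiagonal $(k,k-1,\ldots,k-1,k-c)$. Every $\theta\in(0,2\sqrt{k-1})$ is the second largest eigenvalue of $\bB(k,t,c)$ for some integer $t\geq4$ and some real $c\in[1,k)$, and \cite[Theorem 4.1]{CKN} states that
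\begin{equation}\label{eq:CKN}
b(k,\theta)\leq M(k,t,c)=2\left(\sum_{i=0}^{t-4}(k-1)^i+\frac{k(k-1)^{t-3}}{c}\right).
\end{equation}
The graphs that attain \eqref{eq:CKN} are the distance-regular graphs with quotient matrix $\bB(k,t,c)$. For $k\geq 3$ and $t\geq16$ there are none \cite[Theorem 5.1]{CKN}.

The bound \eqref{eq:CKN} has since been extended to hypergraphs \cite{CKMNO} and to semiregular bipartite graphs \cite{L}, and further values of $v(k,\theta)$ were found in \cite{CGNX}. For fixed $\theta\geq1$ and large $k$, Gupta \cite{Gu} proved that $v(k,\theta)\leq 2k+2\floor{1+\theta^2/4}$. For bipartite graphs this concerns the case $t=4$. In that case $\theta^2=k-c$, and testing the squared adjacency matrix on a difference of two standard basis vectors shows that any two vertices in the same part have at least $\ceil{c}$ common neighbors. Hence $b(k,\theta)\leq M(k,4,\ceil{c})$. Rounding arguments for common neighbors are classical in the theory of E-optimal designs, where they go back to Takeuchi \cite{Ta} (see also \cite{BC09}), and we claim no novelty for $t=4$. For $t\geq5$, we know of no general improvement of \eqref{eq:CKN}.

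In this paper, we round up $c$ for every $t$. We prove that if $\Gamma$ is bipartite, has $\lambda_2(\Gamma)\leq\theta$, and is not distance-regular with quotient matrix $\bB(k,t,c)$, then
\begin{equation}\label{eq:intro}
n\leq\frac{c}{\floor{c}+1}\cdot\frac{k^2}{k^2-\theta^2}\,M(k,t,c)\leq\left(\frac{k}{k-2}\right)^2M(k,t,\floor{c}+1).
\end{equation}
The gain over \eqref{eq:CKN} is largest when $c$ is small compared with $k$, and it approaches a factor $2$ at $c=1$. For example, a connected bipartite $k$-regular graph with $\lambda_2\leq\sqrt{2k-2}$ and more than $k^3$ vertices is the incidence graph of a generalized quadrangle, and so has about $2k^3$ vertices. Together with two companion inequalities, this yields a constant factor improvement of \eqref{eq:CKN}, uniform in $t\geq16$, for every $k\geq3$ and every $c$ that is not an integer in $[(k-2)/2,k)$. For comparison, the recent improvements of the classical Moore bound by Garbe \cite{Ga} are additive terms of lower order.

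The idea is that the slack in \eqref{eq:CKN} controls the variance of certain counts of non-backtracking walks. An integer-valued quantity cannot have small variance unless its mean is close to an integer. This last observation is standard; it underlies the block intersection polynomials of Cameron and Soicher \cite{CS07}. The linear programming polynomial that we use is the one from \cite{CKN}.

In Section~\ref{sec:pre}, we introduce the polynomials and the notation. In Section~\ref{sec:lp}, we prove a form of \eqref{eq:CKN} with two error terms. The first error term leads to \eqref{eq:intro} and its companions in Section~\ref{sec:bound}. The second is used in Section~\ref{sec:order} to bound $\lambda_2$ for graphs of a given order. If $n\sim2k^{\ell-1}/s$ with $s>1$, then \eqref{eq:CKN} gives $\lambda_2\geq(2\cos(\pi/\ell)-o(1))\sqrt{k}$, and we increase the constant for every non-integral $s$. In Section~\ref{sec:sharp}, we construct graphs showing that these results are sharp in several respects, and that the inequality $b(k,\theta)\leq M(k,t,\ceil{c})$ is false in general. Section~\ref{sec:conclusions} lists what remains open.

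\section{Preliminaries}\label{sec:pre}

Throughout, $k\geq3$ and $t\geq4$ are integers, $c$ is a real number with $1\leq c<k$, and $\theta$ is the second largest eigenvalue of $\bB(k,t,c)$. We put
\[
q=k-1,\qquad d=t-1,\qquad \kappa=\frac{\theta^2}{k^2-\theta^2},
\]
and write $\{x\}=x-\floor{x}$. The graph $\Gamma$ is always connected, bipartite and $k$-regular, with $n$ vertices and adjacency matrix $\bA$. A primed sum $\sum'_\lambda$ runs over the $n-2$ eigenvalues of $\Gamma$ other than $\pm k$, counted with multiplicity. These eigenvalues satisfy $|\lambda|\leq\lambda_2(\Gamma)$.

Define $G_{-1}=0$, $G_0=1$ and $G_i(x)=xG_{i-1}(x)-qG_{i-2}(x)$ for $i\geq1$. The polynomial $G_i$ has integer coefficients and the same parity as $i$. By induction,
\begin{equation}\label{eq:G}
G_i(k)=\sum_{j=0}^iq^j,\qquad G_{i+1}G_{i-1}=G_i^2-q^i,
\end{equation}
and
\begin{equation}\label{eq:trig}
G_i(2\sqrt q\cos\phi)=q^{i/2}\,\frac{\sin((i+1)\phi)}{\sin\phi}.
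\end{equation}
Let $F_0=1$ and $F_i=G_i-G_{i-2}$ for $i\geq1$. The entry $F_i(\bA)_{uv}$ counts the non-backtracking walks of length $i$ from $u$ to $v$ \cite{S66}. Hence $G_i(\bA)_{uv}$ counts those of lengths $i,i-2,i-4,\ldots$, and $0\leq G_{i-2}(\bA)\leq G_i(\bA)$ entrywise.

Let $Q$ be a real polynomial that is even or odd. If $Q$ is even, let $\Omega_Q$ be the set of ordered pairs of vertices in the same part of $\Gamma$. If $Q$ is odd, let $\Omega_Q$ be the set of ordered pairs in different parts. In both cases $|\Omega_Q|=n^2/2$, and $Q(\bA)$ vanishes outside $\Omega_Q$. We regard $Q(\bA)_{uv}$ as a random variable, with $(u,v)$ uniform in $\Omega_Q$, and denote its variance by $V(Q)$.

\begin{lemma}\label{lem:var}
The mean of $X=Q(\bA)_{uv}$ is $\mu=2Q(k)/n$, and
\[
V(Q)=\frac{2}{n^2}\nt Q(\lambda)^2.
\]
For every integer $j$,
\begin{equation}\label{eq:round}
V(Q)=(\mu-j)(j+1-\mu)+\mathbb{E}\big[(X-j)(X-j-1)\big].
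\end{equation}
In particular, $V(Q)\geq(\mu-j)(j+1-\mu)$ if $Q$ has integer coefficients.
\end{lemma}
\begin{proof}
Every row of $Q(\bA)$ has sum $Q(k)$, which gives the mean. The sum of the squared entries is $\tr Q(\bA)^2=2Q(k)^2+\sum'_\lambda Q(\lambda)^2$, which gives the variance. Equation \eqref{eq:round} follows by expanding the product, and its last term is non-negative when $X$ takes integer values.
\end{proof}

As computed in the proof of \cite[Theorem 4.1]{CKN}, the characteristic polynomial of $\bB(k,t,c)$ is $(x^2-k^2)S(x)$, where
\begin{equation}\label{eq:S}
S=G_{d-1}+(c-1)G_{d-3}=F_{d-1}+cG_{d-3}=xG_{d-2}-(k-c)G_{d-3}.
\end{equation}
Thus $\theta$ is the largest zero of $S$. We put
\[
P(x)=\frac{S(x)}{x^2-\theta^2},\qquad g=G_{d-3}(k),\qquad \sigma=\frac{2S(k)}{n}.
\]
Since $S(k)=kq^{d-2}+cg$, we have
\begin{equation}\label{eq:sigma}
M(k,t,c)=2g+\frac{2kq^{d-2}}{c}=\frac{2S(k)}{c},\qquad n=\frac{c}{\sigma}\,M(k,t,c).
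\end{equation}
So \eqref{eq:CKN} says that $\sigma\geq c$.

The positivity in the next lemma was obtained in \cite{CKN} from a result of Cohn and Kumar \cite{CK07}. We include a direct proof.

\begin{lemma}\label{lem:P}
We have $2\sqrt q\cos\frac{\pi}{d-1}<\theta\leq2\sqrt q\cos\frac{\pi}{d}$, with equality on the right if $c=1$. In particular, $k^2-\theta^2>(k-2)^2$. Moreover, $P-G_{d-3}$ is a non-negative linear combination of the $G_i$ with $0\leq i<d-3$ and $i\equiv d-3\pmod 2$.
\end{lemma}
\begin{proof}
By \eqref{eq:trig}, the largest zero of $G_i$ is $2\sqrt q\cos\frac{\pi}{i+1}$ for $i\geq1$. The first expression in \eqref{eq:S} shows that $S(x)>0$ for $x>2\sqrt q\cos\frac\pi d$, and the last one shows that $S(2\sqrt q\cos\frac{\pi}{d-1})<0$. This locates $\theta$ and gives $G_i(\theta)>0$ for $0\leq i\leq d-3$.

Let $W_0=W_1=0$ and $W_i=G_i(x)G_{i-2}(\theta)-G_{i-2}(x)G_i(\theta)$ for $i\geq2$. We have $x^2G_0=G_2+qG_0$ and $x^2G_i=G_{i+2}+2qG_i+q^2G_{i-2}$ for $i\geq1$. Therefore
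\[
(x^2-\theta^2)G_i(x)G_i(\theta)=W_{i+2}-q^2W_i\qquad(i\geq0).
\]
Since $S(\theta)=0$, we also have $W_{d-1}=G_{d-3}(\theta)S(x)$. Telescoping gives
\[
P(x)=\sum_{j=0}^{\floor{(d-3)/2}}q^{2j}\,\frac{G_{d-3-2j}(\theta)}{G_{d-3}(\theta)}\,G_{d-3-2j}(x).\qedhere
\]
\end{proof}

\section{Linear programming bound with error terms}\label{sec:lp}

In this section, we keep track of what is discarded in the proof of \eqref{eq:CKN}.

\begin{theorem}\label{thm:lp}
Let $\bY=G_{d-2}(\bA)$. Then
\begin{equation}\label{eq:lp}
\frac{2}{n^2}\nt(\theta^2-\lambda^2)P(\lambda)^2+\frac{2}{n^2}\sum_{u,v}\bY_{uv}(\bY_{uv}-1)\leq\frac{\sigma(\sigma-c)}{k^2-\theta^2}.
\end{equation}
\end{theorem}
\begin{proof}
We claim that, for all vertices $u$ and $v$,
\begin{equation}\label{eq:entry}
P(\bA)_{uv}\big(S(\bA)_{uv}-c\big)\geq G_{d-3}(\bA)_{uv}\big(G_{d-1}(\bA)_{uv}-1\big).
\end{equation}
If $G_{d-3}(\bA)_{uv}=0$, then $P(\bA)_{uv}=0$ by Lemma~\ref{lem:P}, and both sides vanish. Otherwise $P(\bA)_{uv}\geq G_{d-3}(\bA)_{uv}\geq1$, and
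\[
S(\bA)_{uv}-c=G_{d-1}(\bA)_{uv}-1+(c-1)\big(G_{d-3}(\bA)_{uv}-1\big)\geq G_{d-1}(\bA)_{uv}-1\geq0.
\]
This proves the claim.

We sum \eqref{eq:entry} over all $u$ and $v$. The left side gives
\[
\tr\big(P(\bA)S(\bA)\big)-cnP(k)=P(k)\big(2S(k)-cn\big)-\nt(\theta^2-\lambda^2)P(\lambda)^2.
\]
By \eqref{eq:G}, the right side gives
\[
\tr\bY^2-nq^{d-2}-nG_{d-3}(k)=\tr\bY^2-nG_{d-2}(k)=\sum_{u,v}\bY_{uv}(\bY_{uv}-1).
\]
Finally, $2S(k)-cn=n(\sigma-c)$ and $P(k)=n\sigma/(2(k^2-\theta^2))$.
\end{proof}

The next corollary contains \eqref{eq:CKN} and its equality case. The new part is \eqref{eq:variance}.

\begin{corollary}\label{cor:var}
Suppose that $\lambda_2(\Gamma)\leq\theta$. Then $\sigma\geq c$ and
\begin{equation}\label{eq:variance}
V(S)\leq\kappa\,\sigma(\sigma-c).
\end{equation}
If $\sigma=c$, then $\Gamma$ is distance-regular with quotient matrix $\bB(k,t,c)$.
\end{corollary}
\begin{proof}
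Both sums in \eqref{eq:lp} have non-negative terms, so $\sigma\geq c$. For $|\lambda|\leq\theta$ we have $S(\lambda)^2\leq\theta^2(\theta^2-\lambda^2)P(\lambda)^2$. So \eqref{eq:variance} follows from \eqref{eq:lp} and Lemma~\ref{lem:var}.

Suppose that $\sigma=c$. Then $\bY$ is a $(0,1)$-matrix. A cycle of length $2l\leq2d-4$ splits into two arcs of lengths $l,l$, and also into two arcs of lengths $l-1,l+1$. One of these splittings gives an entry of $\bY$ that is at least $2$, so the girth is at least $2d-2$. Also $V(S)=0$, so $S(\bA)_{uv}=c$ on $\Omega_S$. Hence the diameter is at most $d$, and any two vertices at distance $d-1$ are joined by exactly $c$ shortest paths. Thus $\Gamma$ has intersection numbers $c_1=\cdots=c_{d-2}=1$, $c_{d-1}=c$ and $c_d=k$.
\end{proof}

\section{Improved upper bound on the order}\label{sec:bound}

In this section, we combine \eqref{eq:variance} with the integrality of walk counts. Let $a=\floor{c}$ and $\delta=\{c\}$. The convex quadratic
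\[
h(x)=\kappa x(x-c)-(x-a)(a+1-x)
\]
satisfies $h(c)=-\delta(1-\delta)\leq0$ and $h(a+1)>0$. Let $c^*$ be its larger zero. Then $c\leq c^*<a+1$, and $c^*>c$ whenever $c$ is not an integer.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a connected bipartite $k$-regular graph of order $n$ with $\lambda_2(\Gamma)\leq\theta$. If $\Gamma$ is not distance-regular with quotient matrix $\bB(k,t,c)$, then
\begin{equation}\label{eq:main1}
n\leq\frac{c}{\floor{c}+1}\cdot\frac{k^2}{k^2-\theta^2}\,M(k,t,c)
\end{equation}
and
\begin{equation}\label{eq:main2}
n\leq M(k,t,c^*).
\end{equation}
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:var}, $\sigma>c$. For $(u,v)\in\Omega_S$, let
\[
X=S(\bA)_{uv}=F_{d-1}(\bA)_{uv}+c\,G_{d-3}(\bA)_{uv}.
\]
If $G_{d-3}(\bA)_{uv}=0$, then $X$ is an integer. Otherwise $X=c$ or $X\geq c+1$. Thus $(X-a)(X-a-1)$ is non-negative in the first case, and at least $-\delta(1-\delta)$ in the second. The second case occurs for at most $ng$ pairs, so its probability is at most $p=2g/n$. By \eqref{eq:round} and \eqref{eq:variance},
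\begin{equation}\label{eq:key}
(\sigma-a)(a+1-\sigma)-\delta(1-\delta)p\leq\kappa\sigma(\sigma-c).
\end{equation}

We first prove \eqref{eq:main1}. We have $\theta^2\geq1-\delta$, because $\theta^2=k-c\geq a+1-c$ if $d=3$, and $\theta^2>q$ if $d\geq4$. Lemma~\ref{lem:P} gives $P(k)\geq g$, and hence
\[
\kappa\sigma=\frac{2\theta^2P(k)}{n}\geq(1-\delta)p.
\]
Now \eqref{eq:key} yields
\[
(\sigma-a)(a+1-\sigma)\leq\kappa\sigma(\sigma-c+\delta)=\kappa\sigma(\sigma-a).
\]
Dividing by $\sigma-a>0$, we get $(1+\kappa)\sigma\geq a+1$. This is \eqref{eq:main1}, by \eqref{eq:sigma}.

For \eqref{eq:main2}, we may assume that $n>2g$, that is, $p<1$. Then $n=M(k,t,\rho)$ for a unique $\rho>0$. From $2kq^{d-2}=\rho(n-2g)$ we obtain $\sigma=pc+(1-p)\rho$. So $c<\sigma<\rho$ and $\sigma-c=(1-p)(\rho-c)$. Using the identity
\[
(x-a)(a+1-x)=\delta(1-\delta)+(1-2\delta)(x-c)-(x-c)^2,
\]
we rewrite \eqref{eq:key} as
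\[
\delta(1-\delta)(1-p)+(1-2\delta)(\sigma-c)\leq(\sigma-c)\big((1+\kappa)\sigma-c\big).
\]
Dividing by $1-p$ and using $\sigma<\rho$, we get
\[
\delta(1-\delta)+(1-2\delta)(\rho-c)\leq(\rho-c)\big((1+\kappa)\rho-c\big).
\]
This says that $h(\rho)\geq0$. Since $h(c)\leq0$ and $\rho>c$, it follows that $\rho\geq c^*$. As $M(k,t,x)$ decreases in $x$, the proof is complete.
\end{proof}

The second inequality in \eqref{eq:intro} holds because $xM(k,t,x)$ increases with $x$ and $k^2-\theta^2>(k-2)^2$. For non-integral $c$ there is no exceptional graph, and \eqref{eq:main2} always improves on \eqref{eq:CKN}.

\begin{corollary}\label{cor:nonint}
If $c$ is not an integer, then
\[
b(k,\theta)\leq M(k,t,c^*)\leq\left(1-\frac{\{c\}(1-\{c\})}{50\ceil{c}}\right)M(k,t,c).
\]
\end{corollary}
\begin{proof}
From $h(c^*)=0$ and $c<c^*<a+1\leq k$, we obtain
\[
\delta\big(1-\delta-(c^*-c)\big)\leq\kappa k(c^*-c).
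\]
Since $\kappa k<4q(q+1)/(q-1)^2\leq24$, this gives $c^*-c\geq\delta(1-\delta)/25$. Also $kq^{d-2}/c>g$, so
\[
M(k,t,c)-M(k,t,c^*)=\frac{2kq^{d-2}}{c}\cdot\frac{c^*-c}{c^*}\geq\frac{M(k,t,c)}{2}\cdot\frac{c^*-c}{\ceil{c}}.\qedhere
\]
\end{proof}

The distance-regular graphs with quotient matrix $\bB(k,d+1,1)$ are the incidence graphs of generalized $d$-gons of order $(q,q)$. By the theorem of Feit and Higman \cite{FH}, for $d\geq3$ and $q\geq2$ they exist only if $d\in\{3,4,6\}$. So the case $c=1$ of \eqref{eq:main1} reads as follows.

\begin{corollary}\label{cor:polygon}
Let $d\geq3$ and $\theta=2\sqrt q\cos(\pi/d)$. If $\lambda_2(\Gamma)\leq\theta$, then either $d\in\{3,4,6\}$ and $\Gamma$ is the incidence graph of a generalized $d$-gon of order $(q,q)$, or
\[
n\leq\frac{k^2}{k^2-\theta^2}\sum_{i=0}^{d-1}q^i<\frac12\left(\frac{k}{k-2}\right)^2M(k,d+1,1).
\]
For $d=3,4,6$, the middle expression equals $k^2$, $k^3$ and $k^3(k^2-k+1)$, respectively.
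\end{corollary}

Further gaps occur below the first one.

\begin{corollary}\label{cor:quant}
Fix a positive integer $c$. Along any sequence of graphs with $\lambda_2\leq\theta$ and $k\to\infty$, where $t$ may vary, every non-zero limit point of $n/M(k,t,c)$ has the form $c/s$ for an integer $s\geq c$.
\end{corollary}
\begin{proof}
The polynomial $S$ has integer coefficients. Lemma~\ref{lem:var} and \eqref{eq:variance} give $\{\sigma\}(1-\{\sigma\})\leq\kappa\sigma(\sigma-c)$, and $\kappa<4q/(q-1)^2\to0$. So every finite limit point of $\sigma$ is an integer, and we apply \eqref{eq:sigma}.
\end{proof}

For integral $c$, the bound \eqref{eq:main1} is smaller than $M(k,t,c)$ exactly when $(c+1)\theta^2<k^2$. This always holds for $t=4$. For $t=5$ we have $\theta^2=2k-1-c$, and it holds unless $c=k-1$. For large $t$ it requires roughly $c<k/4$. We now double this range by applying Lemma~\ref{lem:var} to multiples of $S$.

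\begin{theorem}\label{thm:fejer}
Let $c$ be an integer with $k\geq2c+3$, and let $L$ be an integer with $L\geq k/(k-2c-\frac52)$, for instance $L=2k$. If $\lambda_2(\Gamma)\leq\theta$ and $\Gamma$ is not distance-regular with quotient matrix $\bB(k,t,c)$, then
\[
n\leq\big(1-(k-1)^{-L}\big)M(k,t,c).
\]
\end{theorem}
\begin{proof}
Note that $L\geq2$, and that $\varepsilon=\sigma-c>0$ by Corollary~\ref{cor:var}. For $j\geq1$, let $g_j=G_{j-1}(k)=(q^j-1)/(q-1)$. The polynomial $G_{j-1}S$ has integer coefficients, and the corresponding mean is $g_jc+g_j\varepsilon$. By Lemma~\ref{lem:var},
\begin{equation}\label{eq:multiple}
V(G_{j-1}S)\geq g_j\varepsilon(1-g_j\varepsilon).
\end{equation}
For $x=2\sqrt q\cos\phi$, equation \eqref{eq:trig} and the formula for the Fej\'er kernel give
\begin{align*}
(4q-x^2)\sum_{j=1}^{L-1}(L-j)q^{-j}G_{j-1}(x)^2&=4\sum_{j=1}^{L-1}(L-j)\sin^2(j\phi)\\
&=L^2-\Big|\sum_{j=0}^{L-1}e^{2\mathrm{i}j\phi}\Big|^2\leq L^2.
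\end{align*}
For $|\lambda|\leq\theta$ we have $S(\lambda)^2\leq(4q-\lambda^2)(\theta^2-\lambda^2)P(\lambda)^2$. Hence, by Lemma~\ref{lem:var} and Theorem~\ref{thm:lp},
\[
\sum_{j=1}^{L-1}(L-j)q^{-j}\,V(G_{j-1}S)\leq\frac{2L^2}{n^2}\nt(\theta^2-\lambda^2)P(\lambda)^2\leq\frac{L^2\sigma\varepsilon}{(q-1)^2}.
\]
We insert \eqref{eq:multiple} and divide by $\varepsilon$ to obtain
\begin{align*}
c+\varepsilon&\geq\frac{q-1}{L^2}\sum_{j=1}^{L-1}(L-j)(1-q^{-j})(1-g_j\varepsilon)\\
&\geq\frac{q-1}{L^2}\left(\frac{L(L-1)}{2}-\frac{L}{q-1}-\frac{L^2}{2}\,g_{L-1}\varepsilon\right)\\
&=\frac{k-2}{2}-\frac{k}{2L}-\frac{q^{L-1}-1}{2}\,\varepsilon.
\end{align*}
By the choice of $L$, we have $\frac{k-2}{2}-\frac{k}{2L}\geq c+\frac14$. Therefore $1/\varepsilon\leq2(q^{L-1}+1)$. Since $2c\leq q-2$, we conclude that
\[
\frac{M(k,t,c)}{M(k,t,c)-n}=1+\frac c\varepsilon\leq1+(q-2)(q^{L-1}+1)\leq q^L.\qedhere
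\]
\end{proof}

Corollary~\ref{cor:nonint}, Theorem~\ref{thm:fejer} and the non-existence theorem for $t\geq16$ in \cite{CKN} give the following.

\begin{corollary}\label{cor:uniform}
Let $k\geq3$, and let $c\in[1,k)$ be either non-integral or smaller than $(k-2)/2$. There is a constant $\eta=\eta(k,c)>0$ such that $b(k,\theta)\leq(1-\eta)M(k,t,c)$ for all $t\geq16$.
\end{corollary}

Table~\ref{tab:1} gives some values, rounded down to even integers. There is no exceptional graph in the second row, since the eigenvalue $4$ would have multiplicity $675/4$. There is none in the third row by \cite{FH}.

\begin{table}[ht]
\centering
\caption{Upper bounds on $b(k,\theta)$}\label{tab:1}
\medskip
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$k$&$\theta^2$&$t$&$c$&Bound \eqref{eq:CKN}&Theorem~\ref{thm:main}\\
\hline
$3$&$5$&$6$&$4/3$&$50$&$46$\\
$10$&$16$&$5$&$3$&$560$&$500$\\
$11$&$15+5\sqrt5$&$6$&$1$&$22222$&$14178$\\
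$20$&$49$&$6$&$61/30$&$135692$&$104326$\\
\hline
\end{tabular}
\end{table}

\section{Lower bound on the second eigenvalue for a given order}\label{sec:order}

In this section, we use the second error term in \eqref{eq:lp}.

\begin{proposition}\label{prop:order}
Suppose that $\lambda_2(\Gamma)\leq\theta$, and let $y=\frac2n\sum_{i=0}^{d-2}q^i$. Then
\begin{equation}\label{eq:order}
y(y-1)+\{y\}(1-\{y\})\leq\frac{\sigma(\sigma-c)}{k^2-\theta^2}.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:var}, the variable $\bY_{uv}=G_{d-2}(\bA)_{uv}$ has mean $y$ and variance at least $\{y\}(1-\{y\})$. So the second term in \eqref{eq:lp}, which is the mean of $\bY_{uv}(\bY_{uv}-1)$, is at least the left side of \eqref{eq:order}. The first term in \eqref{eq:lp} is non-negative.
\end{proof}

For $\ell\geq3$ and $\omega\geq0$, let $\alpha_\ell(\omega)$ be the largest eigenvalue of the symmetric tridiagonal matrix of size $\ell$ with zero diagonal and off-diagonal $(1,\ldots,1,\sqrt\omega)$. The function $\alpha_\ell$ is continuous and strictly increasing, and $\alpha_\ell(0)=2\cos(\pi/\ell)$. For example,
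\[
\alpha_3(\omega)^2=1+\omega,\qquad\alpha_4(\omega)^2=\frac{2+\omega+\sqrt{4+\omega^2}}{2}.
\]
If $n\sim2k^{\ell-1}/s$ with $s>1$ fixed, then $n=M(k,\ell+1,c)$ with $c\to s$, and \eqref{eq:CKN} gives only $\lambda_2\geq(\alpha_\ell(0)-o(1))\sqrt k$.

\begin{theorem}\label{thm:order}
Fix an integer $\ell\geq3$ and a non-integral real number $s>1$. Along any sequence of connected bipartite $k$-regular graphs with $k\to\infty$ and $n\sim2k^{\ell-1}/s$,
\[
\liminf\frac{\lambda_2}{\sqrt k}\geq\alpha_\ell\left(\frac{\{s\}(1-\{s\})}{s}\right)>2\cos\frac{\pi}{\ell}.
\]
\end{theorem}
\begin{proof}
Let $\omega_0=\{s\}(1-\{s\})/s$ and fix $\omega\in(0,\omega_0)$. Take $d=\ell+1$ and $c=k-\omega q\in(1,k)$. By \eqref{eq:S}, we have $S=xG_{\ell-1}-\omega qG_{\ell-2}$. Hence $q^{-\ell/2}S(z\sqrt q)$ is the characteristic polynomial of the matrix defining $\alpha_\ell(\omega)$, and $\theta=\alpha_\ell(\omega)\sqrt q$.

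Along the sequence we have $y\to s$, $\sigma/k\to s$, $c/k\to1-\omega$ and $\theta/k\to0$. So the left side of \eqref{eq:order} tends to $s(s-1+\omega_0)$, and the right side tends to $s(s-1+\omega)$. Thus \eqref{eq:order} fails for large $k$, which means that $\lambda_2>\alpha_\ell(\omega)\sqrt q$. Now let $\omega$ tend to $\omega_0$.
\end{proof}

For example, if $n\sim\sqrt2\,k^2$, then $\lambda_2^2\geq(4-2\sqrt2-o(1))k$, whereas \eqref{eq:CKN} gives $\lambda_2^2\geq(1-o(1))k$.

\section{Sharpness of the bounds}\label{sec:sharp}

In this section, we construct graphs by merging vertices in incidence graphs of projective planes and generalized quadrangles. Recall that the incidence graphs of a plane of order $r$ and a quadrangle of order $(r,r)$ have second eigenvalues $\sqrt r$ and $\sqrt{2r}$, respectively \cite[Section 6.5]{BCN}.

\begin{lemma}\label{lem:merge}
Suppose that each part of $\Gamma$ is divided into cells of size $s$, and that any two cells are joined by either $0$ or $s$ edges. Let $\Gamma'$ be the graph on the cells in which two cells are adjacent if they are joined by $s$ edges. Then $\Gamma'$ is a connected bipartite $k$-regular graph of order $n/s$, and $\lambda_2(\Gamma')\leq\lambda_2(\Gamma)$.
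\end{lemma}
\begin{proof}
Each cell is incident with $ks$ edges, so $\Gamma'$ is $k$-regular. Its adjacency matrix is the quotient matrix of $\bA$ for this partition. Its eigenvalues therefore interlace those of $\bA$, whether or not the partition is equitable \cite{H95}.
\end{proof}

Part (i) of the next proposition is the bipartite form of a construction of F\"uredi \cite{Fu}.

\begin{proposition}\label{prop:constr}
Let $r\geq3$ be a prime power and let $s$ be a positive integer.
\begin{enumerate}
\item[\rm(i)] If $s$ divides $r-1$, there is a connected bipartite $r$-regular graph of order $2(r^2-1)/s$ with $\lambda_2\leq\sqrt r$.
\item[\rm(ii)] If $s$ divides $r+1$, there is a connected bipartite $(r+1)$-regular graph of order $M(r+1,5,1)/s$ with $\lambda_2\leq\sqrt{2r}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Take two copies of $\mathbb F_r^2\setminus\{0\}$, and join $x$ to $y$ if $x\cdot y=1$. This is an $r$-regular induced subgraph of the incidence graph of $PG(2,r)$. By interlacing it has $\lambda_2\leq\sqrt r$, so it is connected. Let $H\leq\mathbb F_r^*$ have order $s$. The cells $Hx$ and $Hy$ are joined by $s$ edges if $x\cdot y\in H$, and by none otherwise. So Lemma~\ref{lem:merge} applies.

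(ii) Write $\bar z=z^r$ for $z\in\mathbb F_{r^2}$, and choose $\xi\neq0$ with $\bar\xi=-\xi$. Regard $\mathbb F_{r^2}^2$ as a $4$-dimensional space over $\mathbb F_r$, with the non-degenerate alternating form
\[
\beta(x,y)=\operatorname{Tr}_{\mathbb F_{r^2}/\mathbb F_r}\big(\xi(x_1\bar y_1+x_2\bar y_2)\big).
\]
The $1$-spaces and the totally isotropic $2$-spaces are the points and lines of the generalized quadrangle $W(r)$. It has $(r+1)(r^2+1)=M(r+1,5,1)/2$ points and equally many lines. Since $\beta(zx,zy)=z\bar z\,\beta(x,y)$, the cyclic group $\mathbb F_{r^2}^*/\mathbb F_r^*$ of order $r+1$ acts on $W(r)$, and it acts freely on the points. Let $H$ be its subgroup of order $s$.

Call a line \emph{special} if it is an $\mathbb F_{r^2}$-subspace. A line containing two points of the same $H$-orbit contains $x$ and $zx$ for some $x\neq0$ and $z\notin\mathbb F_r$, so it is special. In particular, $H$ acts freely on the non-special lines. Hence the number of special lines is divisible by $s$.

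As cells we take the $H$-orbits of points, the $H$-orbits of non-special lines, and the blocks of an arbitrary partition of the special lines into sets of size $s$. Let $C$ be a cell of points. If $m$ is a non-special line, then the number of incidences between $C$ and $Hm$ is $s|C\cap m|$, which is $0$ or $s$. The cell $C$ lies in a single $1$-dimensional $\mathbb F_{r^2}$-subspace and misses all the others. So it also has $0$ or $s$ incidences with each cell of special lines, and Lemma~\ref{lem:merge} applies.
\end{proof}

By Dirichlet's theorem, each part of Proposition~\ref{prop:constr} applies to infinitely many $r$ for every $s$. Part (ii) with $s=2$ shows that the constant $\frac12$ in Corollary~\ref{cor:polygon} cannot be lowered. For $t=5$ and $c=1$, part (ii) also shows that all the limit points allowed by Corollary~\ref{cor:quant} occur. Combining both parts with Theorem~\ref{thm:order}, we obtain the following.

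\begin{theorem}\label{thm:iff}
Let $\ell\in\{3,4\}$ and let $s\geq1$ be real. There is a sequence of connected bipartite $k$-regular graphs with $k\to\infty$,
\[
n\sim\frac{2k^{\ell-1}}{s}\qquad\text{and}\qquad\lambda_2\leq\left(2\cos\frac\pi\ell+o(1)\right)\sqrt k
\]
if and only if $s$ is an integer.
\end{theorem}

\begin{example}
The bound \eqref{eq:main1} is attained infinitely often. Let $r\geq4$ be a prime power, $k=r^2-r$ and $\theta=\sqrt r$, so that $t=4$ and $c=r^2-2r$. Then $M(k,4,c)/2=r^2+2+1/(r-2)$ is not an integer, and \eqref{eq:main1} gives $b(k,\theta)\leq2k^2/(c+1)=2r^2$. Equality holds for the bipartite complement of the incidence graph of $AG(2,r)$ with one parallel class removed. This is one of the group divisible designs covered by Takeuchi's theorem \cite{Ta}.
\end{example}

\begin{example}
The exception $c=k-1$ for $t=5$ is genuine. Here $\theta=\sqrt k$ and $M(k,5,k-1)=2k^2$. For every prime power $k\geq3$, Proposition~\ref{prop:constr}(i) with $s=1$ gives a graph of order $2k^2-2$ with $\lambda_2\leq\theta$.
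\end{example}

\begin{example}\label{ex:dodeca}
The inequality $b(k,\theta)\leq M(k,t,\ceil{c})$, which holds for $t=4$, fails in general. The dodecahedron has eigenvalues $3,\pm\sqrt5,1,0,-2$. So its bipartite double is a connected cubic graph on $40$ vertices with $\lambda_2=\sqrt5$. For $k=3$ and $\theta=\sqrt5$ we have $t=6$ and $c=4/3$, but $M(3,6,2)=38$. Thus some correction factor is needed in \eqref{eq:intro}.
\end{example}

\section{Conclusions}\label{sec:conclusions}

We have shown that the parameter $c$ in the spectral Moore bound for bipartite regular graphs can be rounded up to the next integer, at the cost of a factor $1+O(1/k)$, unless the graph is one of the extremal distance-regular graphs. For fixed $k$ and large $t$, we improve the bound by a constant factor for every $c$ except the integers $c\geq(k-2)/2$. We have not been able to decide whether Corollary~\ref{cor:uniform} holds for these remaining values, which include $c=1$ for $k=3$ and $k=4$. We also do not know whether the constant in Theorem~\ref{thm:order} is best possible for any non-integral $s>1$. Finally, our results do not settle the conjecture of \cite{CKN} that the only extremal distance-regular graphs of diameter at least $5$ come from generalized polygons. If that conjecture is true, then Theorems~\ref{thm:main} and~\ref{thm:fejer} bound $b(k,\theta)$ itself for all $t\geq6$, apart from the generalized hexagons.

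\end{document}
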